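\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lacunary Maximal Functions over Cubes]{\bfseries Lacunary Maximal Functions over Cubes:\\
Weak type $(1,1)$ constants and divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dyadic Hardy--Littlewood maximal operator over cubes in $\Z^n$ is bounded on $\ell^p$, uniformly in $n$, for every $p>1$. We prove that the corresponding endpoint estimate fails: the weak type $(1,1)$ constant is $(\log n)^{1-o(1)}$. The same growth occurs in $\R^n$ for side lengths in geometric progression with a rational, non-integer ratio. Thus Aldaz's theorem persists for lacunary families of cubes. The obstruction is arithmetic. The constants are unbounded whenever arbitrarily many side lengths can be chosen so that none divides another; in all other cases they are $O((\log\log n)^2)$.
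\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This note determines, up to a factor $(\log n)^{o(1)}$, how fast the weak type $(1,1)$ constant of a lacunary maximal operator over $n$-dimensional cubes can grow.

Let $G$ be $\R$ with Lebesgue measure or $\Z$ with counting measure. A \emph{side length} is a number $r>0$ if $G=\R$, and an odd positive integer if $G=\Z$. In both cases the cube $Q_r=[-r/2,r/2]^n\cap G^n$ has measure $r^n$. For a set $R$ of side lengths put
$$
   A_rf(x)=r^{-n}\int_{Q_r}f(x+y)\,dy,\qquad M_Rf=\sup_{r\in R}A_r|f|.
$$
The least constant $\Theta$ such that
$$
   \lambda\,\big|\{M_Rf>\lambda\}\big|\le \Theta\,\|f\|_1,\qquad \lambda>0,\; f\in L^1(G^n),
$$
is denoted by $\Theta_n(R)$ if $G=\R$, and by $\Theta_n^{\Z}(R)$ if $G=\Z$. The set $R$ is \emph{lacunary} if there is some $\theta>1$ such that $r'\ge\theta r$ for all $r<r'$ in $R$.

If all side lengths are allowed, the maximal operator on $\R^n$ has dimension-free $L^p$ bounds for $p>1$, see Bourgain \cite{Bo2}, and its weak type $(1,1)$ constant is $O(n\log n)$, see Stein and Str\"omberg \cite{SS}. Aldaz \cite{Al} proved that this constant tends to infinity with $n$. Quantitative lower bounds were then found by Aubrun \cite{Au} and by Iakovlev and Str\"omberg \cite{IS}.

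Lacunary operators are more tractable. On $\R^n$ their dimension-free $L^p$ boundedness for all $p>1$ goes back to Bourgain \cite{Bo1} and Carbery \cite{Ca}. On $\Z^n$ the dyadic cubes $[-2^j,2^j]^n\cap\Z^n$, $j\ge0$, have the side lengths
$$
   D=\{2^j+1: j\ge1\},
$$
and Bourgain, Mirek, Stein and Wr\'obel \cite{BMSW} showed that $M_D$ is bounded on $\ell^p(\Z^n)$, uniformly in $n$, for all $p>1$. At $p=1$ one has $\Theta_n(R)=O(\log n)$ for every lacunary $R$, see Men\'arguez and Soria \cite{MS} and Naor and Tao \cite{NT}. These results leave open whether the constants of lacunary families of cubes grow at all. Our first two theorems answer this question. Throughout, $n\ge3$, and $c,C$ are positive constants which depend only on their subscripts.

\begin{theorem}\label{th1}\textup{\bfseries (discrete case)}
For every $\varepsilon>0$,
$$
   c_\varepsilon(\log n)^{1-\varepsilon}\le\Theta_n^{\Z}(D)\le C\log n .
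$$
\end{theorem}

\begin{theorem}\label{th2}\textup{\bfseries (continuous case)}
Let $\theta>1$ be rational and not an integer, and let $\theta^{\Z}=\{\theta^j:j\in\Z\}$. Then
$$
   c_\theta\,\frac{\log n}{\sqrt{\log\log n}}\le\Theta_n(\theta^{\Z})\le C_\theta\log n .
$$
\end{theorem}

\begin{remark}
Only the lower bounds are new. As in \cite{Al,Au,IS}, they come from periodic test functions and a central limit effect across the coordinates. Those papers test on the integer lattice and choose the side lengths freely. Here the side lengths are prescribed, and we adapt the test function to them. It is a Riesz product whose frequencies are zeros of the Fourier transforms of all the cubes but one.
\end{remark}

The arithmetic assumption in Theorem \ref{th2} cannot be dropped. We say that $r$ \emph{divides} $r'$ if $r'/r\in\N$. This is a partial order on $R$. An \emph{antichain} is a subset in which no element divides another, and the \emph{width} $w(R)\in\N\cup\{\infty\}$ is the supremum of the cardinalities of antichains.

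\begin{theorem}\label{th3}\textup{\bfseries (arbitrary side lengths)}
Let $R$ be a non-empty set of side lengths.

\smallskip\noindent
\textup{(i)} If $R$ contains an antichain with $w\ge2$ elements, then
$$
   \Theta_n(R)\ge c\,\frac{w}{\sqrt{\log w}}\quad\text{for all sufficiently large } n.
$$
In particular, $\Theta_n(R)\to\infty$ if $w(R)=\infty$.

\smallskip\noindent
\textup{(ii)} If $w(R)<\infty$, then
$$
   \Theta_n(R)\le C\,w(R)\,(\log\log n)^2 .
$$
Both assertions also hold for $\Theta_n^{\Z}(R)$ if $R$ consists of odd integers.
\end{theorem}

\begin{remark}
(i) For $R=2^{\Z}$, Theorem \ref{th3}\,(ii) improves the bound $O(\log n)$ of \cite{MS,NT} to $O((\log\log n)^2)$. Its proof combines a truncation argument, in the spirit of Gundy's decomposition of martingales \cite{Gu}, with the Rademacher--Menshov splitting of an interval. A logarithmic bound for the heat maximal operator was obtained by Spector and Stockdale \cite{SpSt}, who use partial balayage.

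\medskip\noindent
(ii) Two points are not decided here. We do not close the gaps between the upper and the lower bounds in Theorems \ref{th1} and \ref{th2}. We also do not know whether finite width is sufficient for a dimension-free bound; in particular, we do not know whether $\Theta_n(2^{\Z})$ is bounded.
\end{remark}

Section \ref{sec2} provides the tools: transference and localization, an estimate for Riesz products, and an $L^2$ maximal inequality. The three theorems are proved in Section \ref{sec3}. In Section \ref{sec4} we apply them to general geometric progressions, to perturbations of the dyadic side lengths, and to endpoint estimates in Orlicz classes.

\section{Preliminaries}\label{sec2}

A function on $G^n$ is called \emph{periodic} if it is invariant under a lattice $p_1\Z\times\dots\times p_n\Z\subset G^n$ with all $p_l>0$. We then write $\Pp$ for the normalized measure on a period cell and $\E$ for the corresponding mean. We start with two standard transference principles.

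\begin{lemma}\label{l-transfer}
\textup{(i)} Let $R$ be finite, and let $f\ge0$ be a bounded periodic function on $G^n$ with $\E f=1$. Then, for all $\lambda>0$, the number $\lambda\,\Pp(M_Rf>\lambda)$ is at most $\Theta_n(R)$ if $G=\R$, and at most $\Theta_n^{\Z}(R)$ if $G=\Z$. In particular, these constants are at least $1$ for every non-empty set of side lengths.

\smallskip\noindent
\textup{(ii)} If $R$ consists of odd integers, then $\Theta_n^{\Z}(R)\le\Theta_n(R)$.
\end{lemma}

\begin{proof}
(i) Let $V_L$ be a box made of $L^n$ period cells, and let $f_L$ be the restriction of $f$ to $V_L+Q_{\max R}$. Then $M_Rf_L=M_Rf$ on $V_L$, and $\|f_L\|_1/|V_L|\to1$ as $L\to\infty$. The claim follows from the weak type inequality for $f_L$. For the last assertion take $f\equiv1$ and let $\lambda\uparrow1$.

(ii) Let $0\le f\in\ell^1(\Z^n)$ and $0<\epsilon<1$. Define $F$ on $\R^n$ by spreading the mass $f(k)$ uniformly over $k+[-\epsilon/2,\epsilon/2]^n$. If $r$ is odd and $\|x-k\|_\infty\le(1-\epsilon)/2$, then $A_rF(x)\ge A_rf(k)$. Hence $(1-\epsilon)^n\Theta_n^{\Z}(R)\le\Theta_n(R)$, and we let $\epsilon\to0$.
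\end{proof}

For the upper bounds we use the localization theorem of Naor and Tao \cite{NT}. It applies to metric measure spaces in which enlarging the radius of a ball by the factor $1+1/n$ increases its measure by at most an absolute factor. For cubes in $\R^n$ it reads
\begin{equation}\label{e-loc}
   \Theta_n(R)\le C\sup_{r>0}\Theta_n\big(R\cap[r,nr]\big),
\end{equation}
where $\Theta_n(\emptyset)=0$. Moreover, it is clear that
\begin{equation}\label{e-subadd}
   \Theta_n(R\cup R')\le\Theta_n(R)+\Theta_n(R'),\qquad \Theta_n(R)\le\#R .
\end{equation}

The lower bounds rest on the next lemma.

\begin{lemma}\label{l-riesz}
There are absolute constants $c_0>0$ and $w_0\ge2$ with the following property. Let $w\ge w_0$ and $\sigma>0$, and let $\psi_1,\dots,\psi_w$ be real random variables on a probability space $\Omega$ such that
\begin{equation}\label{e-psi}
   |\psi_j|\le1,\qquad \E\psi_j=0,\qquad \E\psi_j^2=\sigma^2,\qquad \E\psi_i\psi_j=0\quad(i\ne j).
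\end{equation}
Suppose that $m\in\N$ and $0<\delta\le1/w$ satisfy $m\delta^2\sigma^2=4\log w$. On the product space $\Omega^m$ define
$$
   u_j(x^1,\dots,x^m)=\prod_{k=1}^m\big(1+\delta\psi_j(x^k)\big).
$$
Then
$$
   w^2\,\Pp\Big(\max_j u_j>w^2\Big)\ge c_0\,\frac{w}{\sqrt{\log w}}-\frac12 .
$$
\end{lemma}

\begin{proof}
Set $b^2=4\log w$ and $\lambda=e^{b^2/2}=w^2$. Fix $j$. Under the probability measure $\Pp_j=u_j\,\Pp$, the variable $\log u_j$ is a sum of $m$ independent copies of $Y=\log(1+\delta\psi_j)$, where the underlying law on $\Omega$ has the density $1+\delta\psi_j$. Taylor's formula and \eqref{e-psi} give
\begin{align*}
   \E_jY&=\E\big[(1+\delta\psi_j)\log(1+\delta\psi_j)\big]=\tfrac12\delta^2\sigma^2\big(1+O(\delta)\big),\\
   \operatorname{Var}_jY&=\delta^2\sigma^2\big(1+O(\delta)\big),
\end{align*}
and $|Y-\E_jY|\le C\delta$. All implied constants are absolute. Thus $\log u_j$ has mean $\frac12b^2(1+O(\delta))$ and variance $b^2(1+O(\delta))$. By the Berry--Esseen theorem \cite[XVI.5]{Fe}, its distribution function differs by at most $C\delta/b$ from the normal distribution function with the same mean and variance.

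If $w_0$ is large, then $\delta b^2$ is small. The interval $(b^2/2,\,b^2/2+1]$ then lies within distance $2$ of the mean, so its normal probability is at least $c/b$. Enlarging $w_0$ if necessary, we obtain
$$
   \Pp_j(\lambda<u_j\le e\lambda)\ge\frac{c-2C\delta}{b}\ge\frac{c}{2b}.
$$
Consequently,
$$
   \lambda\,\Pp(u_j>\lambda)\ge e^{-1}\,\Pp_j(\lambda<u_j\le e\lambda)\ge\frac{c_0}{\sqrt{\log w}} .
$$

For $i\ne j$ we have $\E u_iu_j=1$ by \eqref{e-psi}, and therefore $\Pp(u_i>\lambda,\,u_j>\lambda)\le\lambda^{-2}$. Bonferroni's inequality yields
$$
   \lambda\,\Pp\Big(\max_ju_j>\lambda\Big)\ge\frac{c_0w}{\sqrt{\log w}}-\binom w2\frac1\lambda ,
$$
and the last term is at most $1/2$.
\end{proof}

This gives a criterion in terms of eigenfunctions of the averaging operators.

\begin{proposition}\label{p-sep}
Let $w\ge2$, let $r_1,\dots,r_w\in R$, and let $\psi_1,\dots,\psi_w$ be real continuous functions on $G^d$ which are periodic with respect to a common lattice and satisfy \eqref{e-psi} for some $\sigma>0$. Assume that
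\begin{equation}\label{e-sep}
   A_{r_i}\psi_j=0\quad(i\ne j),\qquad A_{r_j}\psi_j=a_j\psi_j,\qquad |a_j|\ge a>0 .
\end{equation}
Then the weak type $(1,1)$ constant of $M_R$ on $G^n$ is at least $c\,w/\sqrt{\log w}$ for every
$$
   n\ge\frac{5\,d\,w^3}{a^2\sigma^2}.
$$
\end{proposition}

\begin{proof}
Call the constant $\Theta$. Since $\Theta\ge1$, we may assume that $w\ge w_0$. Note that $a,\sigma\le1$. Put
$$
   m=\Big\lceil\frac{4w^2\log w}{a^2\sigma^2}\Big\rceil\le\frac{5w^3}{a^2\sigma^2},
   \qquad
   \delta=\Big(\frac{4\log w}{m\sigma^2}\Big)^{1/2}\le\frac aw ,
$$
and consider on $G^d$ the function
$$
   F=1+\sum_{j=1}^w\frac{\delta}{a_j}\,\psi_j .
$$
Then $0\le F\le2$ and $\E F=1$, and \eqref{e-sep} gives $A_{r_j}F=1+\delta\psi_j$.

Write the points of $G^n$ as $(x^1,\dots,x^m,z)$ with $x^k\in G^d$ and $z\in G^{n-dm}$, and set
\begin{equation}\label{e-f}
   f(x^1,\dots,x^m,z)=\prod_{k=1}^mF(x^k).
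\end{equation}
This function is periodic and non-negative, and $\E f=1$. A cube is a Cartesian product of cubes with the same side length, so
$$
   A_{r_j}f=\prod_{k=1}^m\big(1+\delta\psi_j(x^k)\big)=u_j .
$$
Lemmas \ref{l-transfer}\,(i) and \ref{l-riesz} show that $\Theta+\frac12\ge c_0w/\sqrt{\log w}$. The proof is finished because $\Theta+\frac12\le\frac32\Theta$.
\end{proof}

The functions $\psi_j$ will be products of cosines. In one dimension, $A_r$ multiplies $\cos(2\pi tx)$ by
$$
   s_r(t)=\frac{\sin\pi rt}{\pi rt}\quad(G=\R,\;t>0),\qquad
   s_r(t)=\frac{\sin\pi rt}{r\sin\pi t}\quad(G=\Z,\;0<t<1).
$$
In both cases
\begin{equation}\label{e-sinc}
   s_r(t)=0\iff rt\in\Z,\qquad\qquad |s_r(t)|\ge\frac{2\dist(rt,\Z)}{\pi rt}.
\end{equation}

We close this section with an $L^2$ estimate on $\R^n$. For $h>0$ and $m\in\N$ let $T_{h,m}$ be the convolution with the uniform probability measure on the finite set
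$$
   \Big\{h\Big(i-\frac{m-1}2\Big):i=0,1,\dots,m-1\Big\}^n .
$$
Subdividing a cube shows that
\begin{equation}\label{e-nested}
   A_{mh}=T_{h,m}A_h,\qquad T_{h,mm'}=T_{mh,m'}T_{h,m}.
\end{equation}
For odd $m$ the following lemma is essentially contained in \cite{BMSW}. We repeat the argument because we also need even $m$.

\begin{lemma}\label{l-l2}
Let $h>0$, and let $m_1<m_2<\dots$ be positive integers with $m_{k+1}\ge2m_k$. Then
$$
   \Big\|\sup_k|T_{h,m_k}g|\Big\|_2\le C\|g\|_2,\qquad g\in L^2(\R^n).
$$
\end{lemma}

\begin{proof}
By scaling we may take $h=1$. Since $T_{1,1}$ is the identity, we may also assume that $m_1\ge2$. The multiplier of $T_{1,m}$ is
$$
   D_m(\xi)=\prod_{l=1}^nd_m(\xi_l),\qquad d_m(t)=\frac{\sin\pi mt}{m\sin\pi t}.
$$
Write $\xi=\xi'+\nu$ with $\xi'\in[-\frac12,\frac12)^n$ and $\nu\in\Z^n$, and put $\epsilon(\xi)=(-1)^{\nu_1+\dots+\nu_n}$. Then $D_m(\xi)=\epsilon(\xi)^{m-1}D_m(\xi')$.

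We claim that
\begin{equation}\label{e-dm}
   d_m(t)^2\le\big(1+m^2t^2/4\big)^{-1},\qquad |t|\le\tfrac12,\; m\ge2 .
\end{equation}
If $m|t|\ge3/5$, this follows from $|d_m(t)|\le(2m|t|)^{-1}$. If $m|t|\le3/5$, let $X,X'$ be independent and uniform on $\{0,\dots,m-1\}$. Since $|\sin\pi s|\ge|s|$ for $|s|\le3/5$,
$$
   1-d_m(t)^2=2\,\E\sin^2\big(\pi t(X-X')\big)\ge2t^2\,\frac{m^2-1}{6}\ge\frac{m^2t^2}4 ,
$$
and \eqref{e-dm} follows again.

Let $\rho=m|\xi'|$, where $|\cdot|$ is the Euclidean norm. Multiplying the bounds \eqref{e-dm} gives $|D_m(\xi')|\le(1+\rho^2/4)^{-1/2}$. The inequality $1-\cos s\le s^2/2$ gives $0\le1-D_m(\xi')\le2\rho^2$.

Let $(H_t)_{t\ge0}$ be the convolution semigroup with the multipliers
$$
   p_t(\xi)=\exp\Big(-t\sum_{l=1}^n\sin^2\pi\xi_l\Big).
$$
As $4|\xi'|^2\le\sum_l\sin^2\pi\xi_l\le\pi^2|\xi'|^2$, we find
$$
   \big|D_m(\xi)-\epsilon(\xi)^{m-1}p_{m^2}(\xi)\big|\le C\min\{\rho^2,\rho^{-1}\}.
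$$
The squares of these bounds, summed over $m=m_k$, are at most an absolute constant. Let $U$ be the isometry of $L^2$ with multiplier $\epsilon$. Plancherel's theorem yields
$$
   \Big\|\sup_k|T_{1,m_k}g|\Big\|_2\le\Big\|\sup_t|H_tg|\Big\|_2+\Big\|\sup_t|H_tUg|\Big\|_2+C\|g\|_2 .
$$
The $H_t$ are convolutions with symmetric probability measures. Hence Stein's maximal theorem for symmetric diffusion semigroups \cite[Chapter III]{St} gives $\|\sup_t|H_tg|\,\|_2\le C\|g\|_2$ with an absolute constant, and the lemma follows.
\end{proof}

\section{Proof of the main theorems}\label{sec3}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{th1}]
The ratio of consecutive elements of $D$ is at least $5/3$. So the upper bound follows from Lemma \ref{l-transfer}\,(ii), \eqref{e-loc} and \eqref{e-subadd}.

For the lower bound we use the following fact: if $\ell\ge3$ and $j\ge 1$ are odd, then
\begin{equation}\label{e-div}
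   2^\ell+1\text{ divides }2^j+1\iff \ell\text{ divides }j .
\end{equation}
Indeed, write $j=v\ell+t$ with $0\le t<\ell$. Then $2^j+1\equiv(-1)^v2^t+1$ modulo $2^\ell+1$. The right hand side is smaller than $2^\ell+1$ in absolute value, and it vanishes if, and only if, $t=0$ and $v$ is odd. Since $j$ is odd, $t=0$ forces $v$ to be odd.

Fix $k\in\N$ with $2/(k+2)<\varepsilon$, and let $s\ge2k$. Let $\ell_1<\dots<\ell_s$ be the first $s$ odd primes. By Chebyshev's estimate, $L:=\ell_s\le Cs\log s$. Put $P_l=2^{\ell_l}+1$. For each $k$-element subset $S$ of $\{1,\dots,s\}$ define
$$
   j_S=\prod_{l\in S}\ell_l,\qquad r_S=2^{j_S}+1\in D,\qquad
   \psi_S(x)=\prod_{l\notin S}\cos\frac{2\pi x_l}{P_l},\quad x\in\Z^s .
$$
These are $w=\binom sk$ periodic functions. They satisfy \eqref{e-psi} with $\sigma^2=2^{k-s}$, because each cosine has mean $0$ and mean square $1/2$. By \eqref{e-div}, $P_l$ divides $r_S$ if, and only if, $l\in S$. Moreover,
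$$
   A_{r_{S'}}\psi_S=\Big(\prod_{l\notin S}s_{r_{S'}}(1/P_l)\Big)\psi_S .
$$

If $S'\ne S$, there is some $l\in S'\setminus S$, and the corresponding factor vanishes by \eqref{e-sinc}. If $S'=S$, then $\dist(r_S/P_l,\Z)\ge1/P_l$ for all $l\notin S$, and \eqref{e-sinc} gives
$$
   |s_{r_S}(1/P_l)|\ge\frac{2}{\pi r_S}\ge2^{-L^k-2}.
$$
Thus \eqref{e-sep} holds with $d=s$ and $a=2^{-s(L^k+2)}$. Since $w\le2^s$,
$$
   \frac{5dw^3}{a^2\sigma^2}\le5s\,2^{4s+2s(L^k+2)}\le\exp\big(s^{k+2}\big)
$$
as soon as $s$ is large in terms of $k$.

For large $n$ take $s=\lfloor(\log n)^{1/(k+2)}\rfloor$. We have $(s/k)^k\le w\le s^k$, so Proposition \ref{p-sep} shows that
$$
   \Theta_n^{\Z}(D)\ge c_k\,\frac{(\log n)^{k/(k+2)}}{\sqrt{\log\log n}}\ge c_\varepsilon(\log n)^{1-\varepsilon}.
$$
The finitely many remaining values of $n$ are covered by $\Theta_n^{\Z}(D)\ge1$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{th2}]
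The upper bound again follows from \eqref{e-loc} and \eqref{e-subadd}.

Write $\theta=p/q$ with coprime integers $p>q\ge2$. Let $w\ge2$. For $j=1,\dots,w$ put
$$
   r_j=\theta^j,\qquad \xi_j=q^{j-1},\qquad \eta_j=q^wp^{-j-1},
$$
and
$$
   \psi_j(x,y)=\cos(2\pi\xi_jx)\cos(2\pi\eta_jy),\qquad (x,y)\in\R^2 .
$$
These functions are periodic with respect to $\Z\times p^{w+1}\Z$. The $\xi_j$ are distinct positive integers, so \eqref{e-psi} holds with $\sigma=1/2$. Further,
$$
   A_{r_i}\psi_j=s_{r_i}(\xi_j)\,s_{r_i}(\eta_j)\,\psi_j .
$$

The first factor removes the smaller cubes and the second factor removes the larger ones, because
$$
   r_i\xi_j=p^iq^{j-1-i}\in\N\quad(i<j),\qquad r_i\eta_j=p^{i-j-1}q^{w-i}\in\N\quad(j<i\le w).
$$
On the other hand, $r_j\xi_j=p^j/q$ and $r_j\eta_j=q^{w-j}/p$ are not integers. Their distances from $\Z$ are at least $1/q$ and $1/p$, respectively. By \eqref{e-sinc},
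$$
   |s_{r_j}(\xi_j)\,s_{r_j}(\eta_j)|\ge\frac{2}{\pi p^j}\cdot\frac{2}{\pi q^{w-j}}\ge\frac{p^{-w}}3 .
$$
Hence Proposition \ref{p-sep} applies with $d=2$ and $a=p^{-w}/3$. It gives $\Theta_n(\theta^{\Z})\ge cw/\sqrt{\log w}$ whenever $n\ge360\,w^3p^{2w}$. For large $n$ this condition holds with $w=\lfloor\log n/(3\log p)\rfloor$, which proves the lower bound.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{th3}]
(i) Let $\{r_1,\dots,r_w\}$ be an antichain. On $G^w$ define
$$
   \psi_j(x)=\prod_{l\ne j}\cos\frac{2\pi x_l}{r_l}.
$$
If $G=\Z$, then all $r_l\ge3$, since $1$ divides every integer. So in both cases \eqref{e-psi} holds with $\sigma^2=2^{1-w}$. The operator $A_{r_i}$ multiplies $\psi_j$ by $\prod_{l\ne j}s_{r_i}(1/r_l)$. For $i\ne j$ the factor with $l=i$ vanishes. For $i=j$ no factor vanishes, since $r_j/r_l\notin\Z$. The assertion follows from Proposition \ref{p-sep}.

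\medskip\noindent
(ii) By Lemma \ref{l-transfer}\,(ii) it suffices to treat $G=\R$. We first consider a finite chain $r_0<r_1<\dots<r_N$, $N\ge1$, in which each element divides the next one. We claim that
\begin{equation}\label{e-chain}
   \Theta_n(\{r_0,\dots,r_N\})\le C(2+\log_2N)^2 .
\end{equation}

For $0\le s\le t\le N$ write $S_{s,t}=T_{r_s,r_t/r_s}$. By \eqref{e-nested},
$$
   A_{r_t}=S_{s,t}A_{r_s},\qquad S_{s,v}=S_{t,v}S_{s,t}\quad(s\le t\le v).
$$
By Lemma \ref{l-l2}, the operators $S_s^*g=\max_{t\ge s}|S_{s,t}g|$ are bounded on $L^2$ by an absolute constant.

Let $0\le f\in L^1(\R^n)$. By homogeneity it is enough to consider the level $\lambda=1$. Put
$$
   g_t=\min\{A_{r_t}f,\,1\},\qquad z_{s,t}=g_t-S_{s,t}g_s\quad(s<t).
$$
The function $S_{s,t}g_s$ is bounded by $1$ and by $S_{s,t}A_{r_s}f=A_{r_t}f$. Hence $0\le z_{s,t}\le1$. Since $S_{s,t}$ preserves integrals,
\begin{equation}\label{e-z}
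   \|z_{s,t}\|_2^2\le\int z_{s,t}=\int g_t-\int g_s .
\end{equation}
In particular, $\int g_t$ is non-decreasing in $t$. It is also bounded by $\|f\|_1$.

Let $K=\lfloor\log_2N\rfloor$. For $0\le\ell\le K$ let $\mathcal I_\ell$ be the family of intervals $(i2^\ell,(i+1)2^\ell]$, $i\ge0$, contained in $(0,N]$. The binary expansion of $t\in\{1,\dots,N\}$ yields points $0=t_0<t_1<\dots<t_\kappa=t$ such that the intervals $(t_{i-1},t_i]$ belong to distinct families $\mathcal I_\ell$. Telescoping gives
$$
   g_t=S_{0,t}g_0+\sum_{i=1}^\kappa S_{t_i,t}\,z_{t_{i-1},t_i}.
$$
Therefore
$$
   \max_{0\le t\le N}g_t\le S_0^*g_0+\sum_{\ell=0}^K\Big(\sum_{(s,t]\in\mathcal I_\ell}\big(S_t^*z_{s,t}\big)^2\Big)^{1/2}.
$$
For fixed $\ell$ the intervals in $\mathcal I_\ell$ are disjoint. So \eqref{e-z} shows that
$$
   \sum_{(s,t]\in\mathcal I_\ell}\|z_{s,t}\|_2^2\le\|f\|_1 ,
$$
and we also have $\|g_0\|_2^2\le\|f\|_1$. Thus $\|\max_tg_t\|_2\le C(K+2)\|f\|_1^{1/2}$. At every point where $\max_tA_{r_t}f>1$ we have $\max_tg_t=1$. Chebyshev's inequality now proves \eqref{e-chain}.

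Finally, let $w(R)<\infty$. By Dilworth's theorem \cite{Di}, a partially ordered set of finite width $w$ is a union of $w$ chains. Consecutive elements of a divisibility chain have ratio at least $2$, so each chain has at most $1+\log_2n$ elements in an interval $[r,nr]$. Combining \eqref{e-loc}, \eqref{e-subadd} and \eqref{e-chain} gives $\Theta_n(R)\le Cw(R)(\log\log n)^2$.
\end{proof}

\section{Applications}\label{sec4}

We keep the notation of the previous sections.

\subsection{Geometric progressions}
For an arbitrary real ratio, Theorem \ref{th3} leads to the following alternative.

\begin{proposition}
Let $\theta>1$.

\smallskip\noindent
\textup{(i)} If $\theta^k\notin\N$ for all $k\in\N$, then $\Theta_n(\theta^{\Z})\to\infty$ as $n\to\infty$.

\smallskip\noindent
\textup{(ii)} If $\theta^k\in\N$ for some $k\in\N$, then $\Theta_n(\theta^{\Z})\le Ck(\log\log n)^2$.
\end{proposition}

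\begin{proof}
In the first case $\theta^{\Z}$ is an infinite antichain. In the second case it is the union of the $k$ chains $\theta^i\cdot(\theta^k)^{\Z}$, $0\le i<k$, so its width is at most $k$.
\end{proof}

\subsection{Perturbations of dyadic side lengths}
In contrast to the $L^p$ theory, the endpoint behaviour is sensitive to very small changes of the side lengths.

\begin{proposition}
\textup{(i)} We have
$$
   \Theta_n(\{2^j:j\ge1\})\le C(\log\log n)^2,\qquad
   \Theta_n(\{2^j+1:j\ge1\})\ge c_\varepsilon(\log n)^{1-\varepsilon}.
$$
\textup{(ii)} For any numbers $\epsilon_j>0$ there are side lengths $r_j$ with $|r_j-2^j|<\epsilon_j$ such that $\Theta_n(\{r_j:j\ge1\})\to\infty$.
\end{proposition}

\begin{proof}
The first estimate in (i) is a case of Theorem \ref{th3}\,(ii). The second follows from Theorem \ref{th1} and Lemma \ref{l-transfer}\,(ii). For (ii), choose the $r_j$ inductively so that $r_j/r_i$ is irrational for all $i<j$; at each step only countably many values are excluded. The resulting set is an infinite antichain.
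\end{proof}

\subsection{Endpoint estimates in Orlicz classes}
Our test functions are bounded by $2^n$. They therefore also restrict the possible dimension-free substitutes for the weak type $(1,1)$ inequality.

\begin{proposition}
Let $\phi:[0,\infty)\to[1,\infty)$ be non-decreasing, and assume that
\begin{equation}\label{e-orlicz}
   \big|\{M_Rf>\lambda\}\big|\le\int_{G^n}\frac{|f|}\lambda\,\phi\Big(\frac{|f|}\lambda\Big)
\end{equation}
for all $n$, all $\lambda>0$ and all $f\in L^1(G^n)$.

\smallskip\noindent
\textup{(i)} If $G=\Z$ and $R=D$, then for every $\varepsilon>0$ and all large $t$,
$$
   \phi(t)\ge c_\varepsilon(\log\log t)^{1-\varepsilon}.
$$
\textup{(ii)} If $G=\R$ and $R=\theta^{\Z}$ with $\theta$ as in Theorem \ref{th2}, then for all large $t$,
$$
   \phi(t)\ge c_\theta\,\frac{\log\log t}{\sqrt{\log\log\log t}} .
$$
\end{proposition}

\begin{proof}
The function $f$ in \eqref{e-f} satisfies $0\le f\le2^n$, and it is tested at the level $\lambda=w^2\ge1$. Apply \eqref{e-orlicz} to the truncations $f_L$ from the proof of Lemma \ref{l-transfer}\,(i). This gives
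$$
   \lambda\,\Pp\Big(\max_jA_{r_j}f>\lambda\Big)\le\phi(2^n).
$$
Since $\phi\ge1$, Proposition \ref{p-sep} remains true with $\phi(2^n)$ in place of the weak type constant. Hence so do the lower bounds in Theorems \ref{th1} and \ref{th2}. It remains to take $n=\lfloor\log_2t\rfloor$.
\end{proof}

\end{document}
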